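# Chart independence of mass-like charges under a sharp $L^2$ condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michel proved that the total charge of a natural differential operator is unchanged by a change of chart at infinity, provided that the change is close to the identity and that a remainder involving its derivatives decays pointwise. We remove both assumptions on every simply connected symmetric space of nonpositive curvature, of any rank, except the hyperbolic plane, where the conclusion is false. We require only uniform equivalence of the metrics and an $L^2$ decay condition on the data. No derivative of the data is assumed to decay, whatever the order of the operator, and the decay condition is sharp. We prove related results for nonpositively curved ends and for Euclidean space at polynomial rates. On an arbitrary background we compute the change of the charge when Michel's remaining, algebraic, hypothesis is dropped.

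## 1. Introduction

### 1.1 Michel's theorem

Let $(M_0,g_0)$ be a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$. Let $h_0=(g_0,k_0)$, where $k_0$ is a tensor field. Norms, derivatives and integrals refer to $g_0$, and $r=d(o,\cdot)$ for a base point $o$. Data and charts are smooth.

Let $\Phi$ be a natural (diffeomorphism-equivariant) tensor-valued differential operator of order $\ell$ on pairs $h=(g,k)$. Put $\Phi_0=\Phi(h_0)$, let $L$ be the linearization of $\Phi$ at $h_0$, and let $\mathcal N=\ker L^*$. The charge integrand $\mathbb U$ is defined by
$$\langle V,L\eta\rangle=\operatorname{div}\mathbb U(V,\eta)+\langle L^*V,\eta\rangle .$$

Fix data $(M,h)$. A *chart* is a diffeomorphism $\Psi_i$ from the complement of a compact set in $M_0$ onto the complement of a compact set in $M$, such that $x\to\infty$ if and only if $\Psi_i(x)\to\infty$. Put $e_i=\Psi_i^*h-h_0$, with components $e_i^g$ and $e_i^k$. For $V\in\mathcal N$ the *total charge* is
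$$m(\Psi_i,V)=\lim_{j\to\infty}\oint_{S_j}\mathbb U(V,e_i)(\nu),$$
where the $S_j$ bound a compact exhaustion. We call it *well defined* if $\operatorname{div}\mathbb U(V,e_i)$ is integrable near infinity. Michel's definition implies this.

For two charts, write $\Psi=\Psi_1^{-1}\circ\Psi_2$. Michel [M, Theorem 3.3] proved that $m(\Psi_1,V)=m(\Psi_2,V)$ under three hypotheses:

- **(M1)** $\mathcal L_\xi\Phi_0=0$ for every vector field $\xi$.
- **(M2)** Near infinity $\Psi(x)=\exp_x\zeta(x)$, with $\zeta$ small in $C^1$.
- **(M3)** $\operatorname{Vol}(S_j)\sup_{S_j}|\mathbb U(V,e_2-e_1-\mathcal L_\zeta h_0)|\to0$.

His general criterion for (M3) requires pointwise decay of $\ell$ derivatives of $e_1$ and of $\zeta$.

### 1.2 Previous results

Hypothesis (M2) is known to hold up to an isometry, under suitable decay assumptions, on $\mathbb R^n$ [B, C], on $\mathbb H^n$ with $n\ge3$ [CN, CH], and on the other rank one symmetric spaces of noncompact type [H]. I know of no such result in higher rank.

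On $\mathbb H^n$, Chruściel and Herzlich [CH] proved covariance of the mass when $|e_i|+|\nabla e_i|=o(e^{-nr/2})$. Gicquaud and Sakovich [GS] proved it for rough metrics under weighted Sobolev hypotheses that include first derivatives. Cortier, Dahl and Gicquaud [CDG] classified the linear invariants of the leading term of a conformally compact expansion.

For the ADM mass, Lundgren and Meco [LM] proved invariance under weighted $W^{1,p}$ hypotheses with $p>n$. In dimension three, LeFloch [L] reduced the hypotheses to uniform equivalence of the metrics, $\partial g\in L^2$ and $(g-g_0)/r\in L^2$. Masses of continuous metrics are studied in [BG, MY, GH], assuming pointwise decay $O(r^{-\tau})$ with $\tau>(n-2)/2$.

These later results concern particular charges on the two model spaces. We treat all natural operators. Our improvement concerns the backgrounds and the asymptotic hypotheses; we do not discuss local regularity.

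### 1.3 New results

**Averaged fluxes.** Let $V\in\mathcal N$, and let $\chi\in C_c^\infty(M_0)$ equal $1$ on a large compact set. Then $L^*(\chi V)$ is supported in $\operatorname{supp}d\chi$. Define
$$m_\chi(\Psi_i,V)=\int\langle L^*(\chi V),e_i\rangle=-\int\mathbb U(V,e_i)(\nabla\chi).$$
Such averages are used for the mass in [LL, BG, GS]. If $\tilde e$ is smooth on $M_0$ and equals $e_i$ near infinity, then $m_\chi=\int\chi\operatorname{div}\mathbb U(V,\tilde e)$ once $\chi=1$ on a large enough set. By dominated convergence, a well-defined charge is therefore the limit of $m_\chi$ along any bounded family of cutoffs that eventually equal $1$ on each compact set.

**The defect.** Define a field of endomorphisms $\mu_V$ of $TM_0$ by
$$\langle V,\mathcal L_{u\xi}\Phi_0-u\,\mathcal L_\xi\Phi_0\rangle=du(\mu_V\xi)\tag{1}$$
for all functions $u$ and vector fields $\xi$. It is algebraic and bilinear in $V$ and $\Phi_0$. It vanishes under (M1), and it vanishes for every scalar-valued $\Phi$.

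**Admissible charts.** We say that $h_0$ has *bounded geometry* if the injectivity radius is positive and the curvature, $k_0$, and all their covariant derivatives are bounded. In that case, a *weight* is a Lipschitz function $f$ on $M_0$ tending to $+\infty$ at infinity. By mollification, choose cutoffs $0\le\chi_R\le1$ that equal $1$ on $\{f\le R\}$, vanish on $\{f\ge R+1\}$, and have derivatives of each order bounded independently of $R$. Put
$$\mathcal N_f=\{V\in\mathcal N:\ |\nabla^jV|=O(e^f)\text{ for }0\le j\le\ell\}.$$

A tensor $u$ is *negligible* if
$$e^R\int_{\{f\ge R\}}|u|^2\longrightarrow0\qquad(R\to\infty).\tag{2}$$
This holds, for example, if $\int e^f|u|^2<\infty$. A chart $\Psi_i$ is *admissible* if $C^{-1}g_0\le\Psi_i^*g\le Cg_0$ near infinity and $e_i$ is negligible.

**Theorem 1.** *Let $(M_0,g_0)$ be a simply connected symmetric space of nonpositive curvature, not homothetic to $\mathbb H^2$, and let $k_0$ be parallel. Let $f$ be a convex weight, smooth outside a compact set, such that $f\circ A-f$ is bounded for each isometry $A$. For example, $f$ may be any positive multiple of $r$.*

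*Let $\Psi_1,\Psi_2$ be any two admissible charts. Then there is a unique isometry $A$ with $d(\Psi x,Ax)\to0$ at infinity, and $A$ preserves $k_0$. For every natural operator $\Phi$ and every $V\in\mathcal N_f$ with $\mu_V=0$,*
$$m_{\chi_R\circ A}(\Psi_2,A^*V)-m_{\chi_R}(\Psi_1,V)\longrightarrow0 .$$
*In particular, $m(\Psi_2,A^*V)=m(\Psi_1,V)$ whenever both are well defined.*

Nothing is assumed about the transition map, and $e_i$ need not tend to zero pointwise. Section 6 shows that the theorem becomes false if (2) is weakened to boundedness, if $\mathbb H^2$ is allowed, or if the condition $\mu_V=0$ is omitted.

The next theorem concerns general backgrounds. Part (a) contains Michel's theorem.

**Theorem 2.**

(a) *Assume only (M2), (M3), and that both charges are well defined. Then*
$$m(\Psi_2,V)-m(\Psi_1,V)=\lim_{j\to\infty}\oint_{S_j}\langle\mu_V\zeta,\nu\rangle .$$

(b) *Let $h_0$ have bounded geometry. Let $\Psi_1,\Psi_2$ be admissible, with $d(x,\Psi x)\to0$, and write $\Psi(x)=\exp_x\zeta(x)$ with $|\zeta|\to0$. If $\zeta$ is negligible, then for all $V\in\mathcal N_f$,*
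$$m_{\chi_R}(\Psi_2,V)-m_{\chi_R}(\Psi_1,V)=-\int d\chi_R(\mu_V\zeta)+o(1).$$

(c) *In (b), $\zeta$ is automatically negligible if, outside a compact set, $f$ is smooth and*
$$\sec(g_0)\le0,\qquad\nabla^2f\ge0,\qquad|\nabla f|\ge c>0.\tag{3}$$

Condition (3) holds on every Hadamard manifold, with $f$ a positive multiple of $r$. It also holds on every smoothly conformally compact asymptotically hyperbolic background, with $f$ a positive multiple of $-\log\rho$ for a geodesic defining function $\rho$. On these backgrounds no rate is needed for $d(x,\Psi x)\to0$.

On Euclidean space the natural rates are polynomial. There we take $\chi_R=\chi(\cdot/R)$, where $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$.

**Theorem 3.** *Let $(M_0,g_0)$ be Euclidean space, $k_0=0$, and $V\in\mathcal N$ with $\mu_V=0$. Write $L^*(\chi_RV)=(T_R^g,T_R^k)$, and suppose that for some $\beta>0$ and $s\in\mathbb R$,*
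$$|T^g_R|+R|\nabla T^g_R|\le CR^{\beta-n},\qquad|T^k_R|+R|\nabla T^k_R|\le CR^{\beta+s-n}.$$
*Suppose that for $i=1,2$ the metric $\Psi_i^*g$ is uniformly equivalent to $g_0$ near infinity and*
$$R^{\beta-n}\int_{R\le|x|\le2R}\big(|e_i^g|^2+R^{2s}|e_i^k|^2\big)\longrightarrow0 .$$
*Then there are Euclidean motions $A_Rx=Qx+a_R$, with $Q$ fixed and $a_R=o(R)$, such that*
$$m_{\chi_R\circ A_R}(\Psi_2,A_R^*V)-m_{\chi_R}(\Psi_1,V)\longrightarrow0 .$$
*If $\beta\ne2$, one can take $A_R$ independent of $R$. Thus, if $\beta\ne2$ or $V$ is constant, $A_R^*V$ does not depend on $R$, and $m(\Psi_2,A_R^*V)=m(\Psi_1,V)$ whenever both are well defined.*

For the ADM energy-momentum in dimension $n\ge3$, $V$ is constant, $\beta=n-2$ and $s=1$. The decay hypothesis becomes
$$\int_{R\le|x|\le2R}\big(R^{-2}|g-g_0|^2+|k|^2\big)\to0 .$$
The flat metrics of Denisov and Solov'ev [DS] show that boundedness of this integral is not enough.

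## 2. The exact cancellation lemma

**Lemma 4.** *Let $V\in\mathcal N$. For every vector field $\zeta$, every $\chi\in C_c^\infty(M_0)$, and every hypersurface $S$ bounding a compact domain,*
$$\int\langle L^*(\chi V),\mathcal L_\zeta h_0\rangle=-\int d\chi(\mu_V\zeta),\qquad\oint_S\mathbb U(V,\mathcal L_\zeta h_0)(\nu)=\oint_S\langle\mu_V\zeta,\nu\rangle.\tag{4}$$
*These fluxes vanish for all $\zeta$ and $S$ if and only if $\mu_V=0$.*

*Proof.* Naturality gives $L(\mathcal L_\xi h_0)=\mathcal L_\xi\Phi_0$ for every $\xi$. For $u\in C_c^\infty(M_0)$, equation (1) gives
$$0=\int\langle L^*V,\mathcal L_{u\zeta}h_0\rangle=\int\big(u\langle V,\mathcal L_\zeta\Phi_0\rangle+du(\mu_V\zeta)\big).$$
Hence
$$\operatorname{div}\mathbb U(V,\mathcal L_\zeta h_0)=\langle V,L(\mathcal L_\zeta h_0)\rangle=\operatorname{div}(\mu_V\zeta).$$
Integrating against $\chi$, or over the domain bounded by $S$, proves (4).

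If $\mu_V(x)\ne0$, choose a small sphere $S$ through $x$ with $\mu_V^T\nu\ne0$ at $x$. Taking $\zeta=\mu_V^T\nu$ along $S$ gives a positive flux. ∎

The identities (4) involve $\zeta$ only near $\operatorname{supp}d\chi$ or $S$. So they also apply to fields defined only near infinity.

**Proof of Theorem 2(a).** By (M3), the difference of the charges is $\lim\oint_{S_j}\mathbb U(V,\mathcal L_\zeta h_0)(\nu)$. Apply (4). ∎

Michel remarked that (M1) is "presumably almost necessary" for the cancellation. Lemma 4 gives the exact condition.

## 3. Transition maps that approach the identity

A *transition map* is a diffeomorphism $\Psi$ between neighbourhoods of infinity in $M_0$ such that $x\to\infty$ if and only if $\Psi x\to\infty$, and such that $d\Psi$ and $d\Psi^{-1}$ are bounded near infinity. Its *strain* is $\sigma=\Psi^*g_0-g_0$. Two admissible charts give a transition map, with
$$\sigma=e_2^g-\Psi^*e_1^g.\tag{5}$$

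In this section $h_0$ has bounded geometry, and $\Psi=\exp\zeta$ is a transition map with $|\zeta|\to0$. All statements are made outside a sufficiently large compact set. Since $f\circ\Psi-f\to0$, pullback by $\Psi$ preserves negligibility. In particular, $\sigma$ is negligible when $\Psi$ comes from two admissible charts.

Let $P$ be parallel transport along $s\mapsto\exp_x(s\zeta)$, $0\le s\le1$, and put $F=P^{-1}d\Psi$. In orthonormal frames, $F$ stays in a compact subset of $GL(n)$, and $F^TF=I+\sigma$.

The vector $d\Psi(v)$ is the value $J(1)$ of the Jacobi field with $J(0)=v$ and $J'(0)=\nabla_v\zeta$. The Jacobi equation gives $F=I+\nabla\zeta+O(|\zeta|^2(1+|\nabla\zeta|))$. Thus $\nabla\zeta$ is bounded, and
$$F=I+\nabla\zeta+O(|\zeta|^2).\tag{6}$$

### 3.1 Gaining a derivative

The next lemma does not require $\nabla\zeta$ to be small. It uses the fact that the Jacobian is a null Lagrangian, an idea familiar from Reshetnyak's proof of Liouville's theorem.

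**Lemma 5.** *Fix $\rho>0$ with $4\rho$ less than the injectivity radius. Then*
$$\int_{B(x,\rho)}|\nabla\zeta|^2\le C\int_{B(x,3\rho)}\big(|\sigma|^2+|\zeta|^2\big).$$
*Consequently, if $\sigma$ and $\zeta$ are negligible, so is $\nabla\zeta$.*

*Proof.* We may assume $|\zeta|<\rho$. The homotopy $\exp(s\zeta)$ maps $B(x,3\rho)$ into $B(x,4\rho)$ and keeps the image of the boundary away from $x$. So $\Psi$ has degree one over $x$. Since $\Psi$ is an embedding, $\det F>0$.

The polar decomposition now gives $Q\in SO(n)$ with $|F-Q|\le|\sigma|$. In particular $\det F=1+O(|\sigma|)$. Put
$$\Lambda(F)=\det F-1-\operatorname{tr}(F-I).$$
Then $\Lambda(Q)=\frac12|Q-I|^2$. Since $d\Lambda$ vanishes at $I$, we have $|d\Lambda(G)|\le C|G-I|$ on bounded sets. Therefore
$$\Lambda(F)\ge\tfrac12|Q-I|^2-C|\sigma|\big(|Q-I|+|\sigma|\big),$$
which implies
$$|F-I|^2\le8\Lambda(F)+C|\sigma|^2.\tag{7}$$

Take $\varphi\ge0$ supported in $B(x,2\rho)$, equal to $1$ on $B(x,\rho)$, with uniformly bounded $C^2$ norm. Change of variables gives $\int\varphi=\int(\varphi\circ\Psi)\det F$. Also $\varphi\circ\Psi=\varphi+d\varphi(\zeta)+O(|\zeta|^2)$, with all terms supported in $B(x,3\rho)$. Hence
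$$\int\varphi(\det F-1)=-\int d\varphi(\zeta)+O\Big(\int_{B(x,3\rho)}\big(|\zeta||\sigma|+|\zeta|^2\big)\Big).$$
By (6) and integration by parts,
$$\int\varphi\operatorname{tr}(F-I)=-\int d\varphi(\zeta)+O\Big(\int_{B(x,3\rho)}|\zeta|^2\Big).$$
Subtracting bounds $\int\varphi\Lambda(F)$, and the estimate follows from (7) and (6).

For the last assertion, sum over a cover of $\{f\ge R\}$ by balls $B(x,\rho)$ whose triples have bounded overlap. The triples lie in $\{f\ge R-C\}$. ∎

### 3.2 Proof of Theorem 2(b)

Put $z=|\zeta|+|\nabla\zeta|$. It is bounded, and it is negligible by Lemma 5.

For any tensor field $u$, the value $\Psi^*u(x)$ is obtained by pulling back $P^{-1}u(\Psi x)$ by the linear map $F$. This operation is smooth in $F$. Using (6) and $P^{-1}h_0(\Psi x)=h_0+\nabla_\zeta h_0+O(|\zeta|^2)$, we get
$$\Psi^*h_0-h_0=\mathcal L_\zeta h_0+O(z^2),\qquad\Psi^*e_1=P^{-1}(e_1\circ\Psi)+O\big(z\,|e_1\circ\Psi|\big).\tag{8}$$

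Let $T$ be a compactly supported test tensor. We avoid differentiating $e_1$ by changing variables:
$$\int\langle T,e_1\rangle=\int\big\langle P^{-1}(T\circ\Psi),P^{-1}(e_1\circ\Psi)\big\rangle\det F .$$
Here $|P^{-1}(T\circ\Psi)-T|\le\|\nabla T\|_\infty|\zeta|$ and $\det F=1+O(z)$. Since $e_2=\Psi^*h_0-h_0+\Psi^*e_1$, it follows that
$$\Big|\int\langle T,e_2-e_1-\mathcal L_\zeta h_0\rangle\Big|\le C\int_{D}\Big(\|T\|_\infty z^2+\big(\|T\|_\infty z+\|\nabla T\|_\infty|\zeta|\big)|e_1\circ\Psi|\Big),\tag{9}$$
where $D=\operatorname{supp}T\cup\Psi^{-1}(\operatorname{supp}T)$.

Take $T=L^*(\chi_RV)=[L^*,\chi_R]V$. By naturality, $\Phi$ is given in all coordinate systems by the same smooth function of the jet of $h$. In normal coordinates the jets of $h_0$ stay in compact sets. So the coefficients of $L^*$ and their covariant derivatives are bounded.

The commutator has order at most $\ell-1$, so $\|T\|_\infty+\|\nabla T\|_\infty\le Ce^R$. The right side of (9) is then at most
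$$Ce^R\int_{\{f\ge R-1\}}\big(z^2+|e_1\circ\Psi|^2\big),$$
which tends to zero. The first identity in (4) finishes the proof. ∎

### 3.3 The strain controls the displacement

Theorem 2(c) follows from the case $q=2$ of the next lemma. The lemma is a nonlinear version of the familiar method of integrating the Killing operator along geodesics.

**Lemma 6.** *Assume (3). For $1\le q\le\infty$ and large $R$,*
$$\|\zeta\|_{L^q(f\ge R)}\le C\int_{R-1}^\infty\|\sigma\|_{L^q(f\ge s)}\,ds .$$

*Proof.* In nonpositive curvature, $|J|^2$ is convex for every Jacobi field $J$. Apply this to the field with $J(0)=v$ and $J'(0)=\nabla_v\zeta$. We obtain
$$2\langle\nabla_v\zeta,v\rangle\le|d\Psi(v)|^2-|v|^2=\sigma(v,v).\tag{10}$$

Let $\nu=\nabla f/|\nabla f|$, and let $\mathcal C_x$ be the set of unit vectors $v$ at $x$ with $\langle v,\nu\rangle\ge\frac12$. For $v\in\mathcal C_x$, convexity shows that $f$ increases along the geodesic $\gamma_v$. The geodesic therefore stays in the region where (3) holds, and
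$$f(\gamma_v(t))\ge f(x)+ct/2\qquad(t\ge0).\tag{11}$$
Integrating (10) along $\gamma_v$ and using $|\zeta|\to0$, we get
$$-\langle\zeta(x),v\rangle\le\frac12\int_0^\infty|\sigma|(\gamma_v(t))\,dt.\tag{12}$$

For a function $u\ge0$, set
$$\mathcal Iu(x)=\int_0^\infty\!\!\int_{\mathcal C_x}u(\gamma_v(t))\,dv\,dt .$$
Suppose first that $f(\Psi x)\le f(x)$ and $\zeta(x)\ne0$. By convexity, $w=-\zeta/|\zeta|$ satisfies $\langle w,\nu\rangle\ge0$. The unit bisector of $w$ and $\nu$ has inner product at least $1/\sqrt2$ with both. So every unit vector $v$ within distance $1/5$ of the bisector lies in $\mathcal C_x$ and satisfies $\langle v,w\rangle\ge\frac12$. Averaging (12) over these $v$ gives $|\zeta(x)|\le C\,\mathcal I|\sigma|(x)$.

If instead $f(\Psi x)>f(x)$, apply the same argument to $\Psi^{-1}$ at the point $\Psi x$. The strain of $\Psi^{-1}$ is $\sigma'=-(\Psi^{-1})^*\sigma$. In both cases,
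$$|\zeta|\le C\big(\mathcal I|\sigma|+(\mathcal I|\sigma'|)\circ\Psi\big).$$

The geodesic flow preserves the Liouville measure. Together with (11) and the inequalities of Minkowski and Hölder, this gives
$$\|\mathcal Iu\|_{L^q(f\ge R)}\le C\int_0^\infty\|u\|_{L^q(f\ge R+ct/2)}\,dt .$$
The lemma follows, because $d\Psi^{\pm1}$ are bounded and $|f\circ\Psi-f|\le\frac12$ near infinity. ∎

## 4. Asymptotic rigidity of symmetric spaces

**Theorem 7.** *Let $X$ be a simply connected symmetric space of nonpositive curvature and dimension $n\ge2$, not homothetic to $\mathbb H^2$. Let $\Psi$ be a transition map of $X$ such that, for some $\varepsilon>0$,*
$$\int_{B(x,1)}|\sigma|=O(e^{-\varepsilon r(x)}).\tag{13}$$
*Then there is a unique isometry $A$ with $d(\Psi x,Ax)\to0$. If moreover $|\sigma|=O(e^{-\tau r})$ for some $\tau>0$, then $d(\Psi x,Ax)=O(e^{-\tau r(x)})$.*

Write $X=E\times Y$ and $Y=Y_1\times\dots\times Y_p$, where $E$ is Euclidean and each $Y_i$ is irreducible of noncompact type. Either $E$ or $Y$ may be a point. Let $\pi_i$ be the projection to $Y_i$. We use the following known theorems.

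**Splitting** [KL, Theorem 1.1.2]. For a quasi-isometry $\Psi$ of $X$, there are a permutation $i\mapsto i'$ and quasi-isometries $\psi_i:Y_i\to Y_{i'}$ such that $\pi_{i'}\Psi$ is at bounded distance from $\psi_i\pi_i$.

**Higher rank rigidity** [KL, Theorem 1.1.3]. A self-quasi-isometry of an irreducible symmetric space of noncompact type and rank at least two is at bounded distance from an isometry.

**Liouville's theorem.** Let $X$ be of noncompact type and rank one, with $n\ge3$. Identify $\partial X\setminus\{\infty\}$ with the Iwasawa group $N$, carrying its Carnot–Carathéodory distance $d_N$. Suppose that a homeomorphism $\psi$ of $N$ is $1$-quasiconformal, that is,
$$\lim_{s\to0}\frac{\max_{d_N(a,b)=s}d_N(\psi a,\psi b)}{\min_{d_N(a,b)=s}d_N(\psi a,\psi b)}=1\quad\text{for every }a\in N.\tag{14}$$
Then $\psi$ is the boundary map of an isometry. This is classical when $N$ is abelian. For the general case see [CC] together with [CO, Theorem 4.1], and also [P].

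*Proof of Theorem 7.* The constant $\varepsilon>0$ may decrease from line to line.

Since $X$ is diffeomorphic to $\mathbb R^n$, we can cut off $\Psi$ and $\Psi^{-1}$ in global coordinates. This gives smooth self-maps of $X$ that are unchanged near infinity. They are Lipschitz, and they are mutually inverse outside a compact set. So $\Psi$ is a quasi-isometry, and $1+r\circ\Psi$ is comparable to $1+r$. In particular $\Psi^{-1}$ also satisfies (13).

**Step 1: distances are almost preserved.** For each $D$ we claim that
$$|d(\Psi x,\Psi x')-d(x,x')|\le C_De^{-\varepsilon r(x)}\qquad\text{if }d(x,x')\le D.\tag{15}$$
Let $v$ be the initial unit vector of the segment from $x$ to $x'$. For $\eta\le1$, the $\eta$-ball about $v$ in the unit tangent bundle has measure at least $c\eta^{2n-1}$. By invariance of the Liouville measure and (13), it contains a vector $v'$ with
$$\int_0^{d(x,x')}|\sigma|(\gamma_{v'}(t))\,dt\le C_D\eta^{1-2n}e^{-\varepsilon r(x)} .$$
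The endpoints of this segment are within $C_D\eta$ of $x$ and $x'$. Its image under $\Psi$ has speed at most $1+|\sigma|$. Hence
$$d(\Psi x,\Psi x')\le d(x,x')+C_D\big(\eta+\eta^{1-2n}e^{-\varepsilon r(x)}\big).$$
Taking $\eta=e^{-\varepsilon r(x)/(2n)}$ proves one half of (15). The same argument for $\Psi^{-1}$ proves the other.

By (15) and the Arzelà–Ascoli theorem, we have the following compactness property.

> $(*)$ Let $B_j,B_j'$ be isometries with $B_jo\to\infty$ and $B_j'\Psi B_jo$ bounded. Then a subsequence of $B_j'\Psi B_j$ converges locally uniformly to an isometry of $X$.

Indeed, the limit preserves distances. Its image is open and closed, so it is surjective.

**Step 2: bounded displacement in $Y$.** Write $x=(t,y)\in E\times Y$ and $\Psi=(\Psi_E,\Psi_Y)$. We claim that, after composing $\Psi$ with an isometry, the function
$$\alpha(x)=d(\Psi_Y(x),y)$$
is bounded. There is nothing to prove if $Y$ is a point. If $X$ is irreducible of rank at least two, the claim is higher rank rigidity. Two cases remain.

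*Suppose that $X$ has rank one.* We use the zooming argument familiar from Mostow rigidity. The quasi-isometry $\Psi$ induces a homeomorphism $\psi$ of $\partial X$. After composing with an isometry, we may assume that $\psi(\infty)=\infty$.

Isometries fixing $\infty$ act on $N$ as similarities. Those generated by left translations and dilations act transitively on $X$. Fix $a\in N$ and a sequence $s_j\to0$. Let $B_j$ be dilation by $s_j$ followed by translation by $a$. Then $B_jo$ leaves every compact set. Choose $B_j'$ fixing $\infty$ with $B_j'\Psi B_jo=o$.

By $(*)$, a subsequence of $B_j'\Psi B_j$ converges to an isometry. These maps are quasi-isometries with the same constants, so by the Morse lemma their boundary maps converge uniformly. The limit fixes $\infty$ and is therefore a similarity of $N$. Restricting to the unit sphere of $N$ and its centre, we see that the ratio in (14) tends to $1$ along a subsequence of $s_j$.

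Since $a$ and $(s_j)$ were arbitrary, (14) holds. By Liouville's theorem, $\psi$ is the boundary map of an isometry. By the Morse lemma, that isometry is at bounded distance from $\Psi$. This is the only place where $\mathbb H^2$ is excluded.

*Suppose that $X$ is reducible.* Apply the splitting theorem and fix $i$. Write $X=Y_i\times Z$, where $Z$ is noncompact. Choose $B_j$ acting trivially on $Y_i$, with $B_jo\to\infty$. Then $\pi_{i'}\Psi B_j$ is at bounded distance from $\psi_i\pi_i$, uniformly in $j$. Choose $B_j'$ acting trivially on $Y_{i'}$ and moving the other components of $\Psi B_jo$ to the base point.

By $(*)$, there is an isometry $B$ of $X$ such that $\pi_{i'}B$ is at bounded distance from $\psi_i\pi_i$. Isometries preserve the de Rham decomposition up to permutation. So $\pi_{i'}B$ is the projection to one factor followed by an isometry onto $Y_{i'}$. That factor must be $Y_i$, because $\psi_i\pi_i$ is constant along the others.

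Thus each $\psi_i$ is at bounded distance from an isometry $Y_i\to Y_{i'}$. Composing $\Psi$ with the inverse of the product of these isometries proves the claim.

**Step 3: $\alpha\to0$.** Let $x_j=(t_j,y_j)\to\infty$, and choose isometries $b_j$ of $Y$ taking its base point $o_Y$ to $y_j$. Apply $(*)$ with
$$B_j(t,y)=(t+t_j,b_jy),\qquad B_j'(t,y)=(t-\Psi_E(x_j),b_j^{-1}y).$$
The $Y$-component of any limit is an isometry of $Y$ with bounded displacement. Its displacement function is convex, hence constant. Since $Y$ has no Euclidean factor, this isometry is the identity [BH, II.6.15]. So $\alpha(x_j)\to0$ along a subsequence. As $(x_j)$ was arbitrary, $\alpha\to0$.

If $E$ is a point, this proves the existence of $A$. From now on assume $\dim E\ge1$.

**Step 4: $\alpha=O(e^{-\varepsilon r})$.** Let $x=(t,y)$ with $\alpha(x)>0$. Suppose first that $d(o_Y,\Psi_Yx)\le d(o_Y,y)$. Prolong the segment from $\Psi_Yx$ to $y$ by a unit-speed ray $\gamma$ with $\gamma(0)=y$.

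Along the whole geodesic, $d(o_Y,\cdot)^2$ has second derivative at least $2$. By our assumption its derivative at $y$ is nonnegative. So the points $x_j=(t,\gamma(j))$ satisfy $r(x_j)^2\ge r(x)^2+j^2$. By (15),
$$\alpha(x)+j=d(\Psi_Yx,\gamma(j))\le\sum_{i<j}d(\Psi x_i,\Psi x_{i+1})+\alpha(x_j)\le j+C\sum_{i\ge0}e^{-\varepsilon r(x_i)}+\alpha(x_j).$$
Letting $j\to\infty$ gives $\alpha(x)\le Ce^{-\varepsilon r(x)/2}$.

If $d(o_Y,\Psi_Yx)>d(o_Y,y)$, apply the same argument to $\Psi^{-1}$ at $\Psi x$.

**Step 5: the Euclidean component.** We first record an elementary fact. Suppose that a vector-valued function $u$ on $X$ satisfies $|u(x)-u(x')|\le Ce^{-\varepsilon r(x)}$ whenever $d(x,x')\le1$. Then
$$u=\text{constant}+O(e^{-\varepsilon r/2}).\tag{16}$$
To see this, write $X=\mathbb R\times Z$ with $\dim Z\ge1$. The function $u$ converges exponentially along the ray $\{(s,o_Z):s\ge0\}$. Every point $x$ lies in a flat half-plane bounded by $\mathbb R\times\{o_Z\}$. In that half-plane, a circular arc of length at most $\pi r(x)$, on which $r$ is constant, joins $x$ to the ray. Summing along the arc proves (16).

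Put $\eta=e^{-\varepsilon r(x)}$. By (15) and Step 4, for $x',x''\in \overline B(x,2)$ with $E$-components $t',t''$,
$$|\Psi_Ex'-\Psi_Ex''|^2=|t'-t''|^2+O(\eta).$$
Let $(u_a)$ be an orthonormal basis of $E$. Define a linear map $Q(x)$ of $E$ by $Q(x)u_a=\Psi_E(x+u_a)-\Psi_E(x)$. Polarization gives
$$Q(x)^TQ(x)=I+O(\eta),\qquad Q(x)^T(\Psi_Ex'-\Psi_Ex)=t'-t+O(\eta).$$
Hence
$$\Psi_Ex'-\Psi_Ex=Q(x)(t'-t)+O(\eta)\qquad\text{for }d(x,x')\le2.\tag{17}$$

For $d(x,x')\le1$, apply (17) to $x'$ and to $x'+u_a$. This gives $Q(x')=Q(x)+O(\eta)$. By (16), $Q(x)$ converges exponentially to an orthogonal map $Q_\infty$. By (17) and (16) again, $\Psi_E(x)-Q_\infty t$ converges to a constant $a_\infty$. The isometry $A(t,y)=(Q_\infty t+a_\infty,y)$ then satisfies $d(\Psi x,Ax)\to0$.

**Step 6: uniqueness and rate.** If $A'$ is another such isometry, then $d(Ax,A'x)$ is convex and tends to zero at infinity, so it vanishes. The last assertion follows from Lemma 6 applied to $A^{-1}\Psi$, with $f=r$ and $q=\infty$. ∎

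**Proof of Theorem 1.** Since $f$ is convex and tends to $+\infty$, we have $f\ge cr-C$ for some $c>0$. Convexity also gives $|\nabla f(x)|\ge(f(x)-f(o))/r(x)$. So (3) holds.

As at the start of the proof of Theorem 7, $1+r\circ\Psi$ is comparable to $1+r$. Admissibility and (5) therefore imply (13). Let $A$ be the isometry given by Theorem 7.

Put $\Psi_2'=\Psi_2\circ A^{-1}$ and $\Psi'=\Psi\circ A^{-1}=\exp\zeta$, so that $|\zeta|\to0$. Since $f\circ A-f$ is bounded, the tensors
$$\Psi_2'^*g-g_0\qquad\text{and}\qquad\Psi_2'^*k-(A^{-1})^*k_0$$
are negligible. By (5), the strain of $\Psi'$ is negligible. By Lemmas 6 and 5, so are $\zeta$ and $\nabla\zeta$.

It now follows from (8) that
$$\Psi_2'^*k-k_0=\Psi'^*e_1^k+(\Psi'^*k_0-k_0)$$
is negligible. So the parallel tensor $(A^{-1})^*k_0-k_0$ is square-integrable near infinity. It must vanish, because the volume is infinite.

Thus $A$ preserves $h_0$, and $\Psi_2'$ is admissible. Apply Theorem 2(b) to $\Psi_1$ and $\Psi_2'$. The conclusion follows from the identity
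$$m_\chi(\Psi_2\circ A^{-1},V)=m_{\chi\circ A}(\Psi_2,A^*V),\tag{18}$$
which holds by naturality. ∎

## 5. Polynomial rates: proof of Theorem 3

We use the rigidity estimate of Friesecke, James and Müller [FJM, Theorem 3.1]. If $\Omega\subset\mathbb R^n$ is a bounded connected Lipschitz domain and $u\in W^{1,2}(\Omega,\mathbb R^n)$, then for some $Q\in SO(n)$,
$$\|\nabla u-Q\|_{L^2(\Omega)}\le C_\Omega\|\operatorname{dist}(\nabla u,SO(n))\|_{L^2(\Omega)}.$$
The constant is invariant under dilations of $\Omega$.

The map $\Psi$ is a transition map, so $|\Psi x|$ is comparable to $|x|$ near infinity. Let $\Omega_R=\{R/4<|x|<4R\}$. By (5), $\int_{\Omega_R}|\sigma|^2=o(R^{n-\beta})$.

The sign of $\det d\Psi$ is constant near infinity, and $\operatorname{dist}(d\Psi,O(n))\le|\sigma|$. The rigidity estimate and Poincaré's inequality give $Q_R\in O(n)$ and $b_R\in\mathbb R^n$ with
$$\int_{\Omega_R}\big(|d\Psi-Q_R|^2+R^{-2}|\Psi x-Q_Rx-b_R|^2\big)=o(R^{n-\beta}).\tag{19}$$
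Comparing on overlaps, we get, uniformly for $R\le R'\le2R$,
$$|Q_{R'}-Q_R|+R^{-1}|b_{R'}-b_R|=o(R^{-\beta/2}).$$

Summing over dyadic scales shows that $Q_R=Q+o(R^{-\beta/2})$ for a fixed $Q\in O(n)$, and that $b_R=o(R)$. Choose $a_R$ as follows.

- If $\beta<2$, then $b_R=o(R^{1-\beta/2})$. Put $a_R=0$.
- If $\beta>2$, then $b_R=b+o(R^{1-\beta/2})$ for some $b$. Put $a_R=b$.
- If $\beta=2$, put $a_R=b_R$.

In each case (19) remains true with $(Q,a_R)$ in place of $(Q_R,b_R)$.

Put $A_Rx=Qx+a_R$ and $\Psi\circ A_R^{-1}=\mathrm{id}+\zeta_R$. On $D_R=\{R/2\le|x|\le3R\}$, the function $z_R=|\nabla\zeta_R|+R^{-1}|\zeta_R|$ satisfies
$$R^{\beta-n}\int_{D_R}z_R^2\to0 .$$
Since $\Psi$ is Lipschitz, (19) also gives $\Psi x=Qx+o(|x|)$. So for large $R$, the set $D_R$ contains $\{R\le|x|\le2R\}$ and its preimage under $\Psi\circ A_R^{-1}$.

On Euclidean space with $k_0=0$, we have exactly $F=I+\nabla\zeta$, and $h_0$ is constant. The derivation of (9) therefore holds with $z=|\nabla\zeta|$, with no smallness assumption on $\zeta$. It applies to the $g$ and $k$ components separately, and the $k$ component has no $z^2$ term. Using Lemma 4 and the bounds on $T_R^g$ and $T_R^k$, we obtain
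$$\big|m_{\chi_R}(\Psi_2\circ A_R^{-1},V)-m_{\chi_R}(\Psi_1,V)\big|\le CR^{\beta-n}\int_{D_R}\Big(z_R^2+\big(|e_1^g|^2+R^{2s}|e_1^k|^2\big)\circ\Psi\circ A_R^{-1}\Big).$$
The right side tends to zero, and (18) gives the stated limit. Since $a_R=o(R)$, the cutoffs $\chi_R\circ A_R$ eventually equal $1$ on each compact set. This proves the assertion about total charges. ∎

## 6. Applications and sharpness

For $\Phi=\mathrm{Scal}$, with $\Delta=\operatorname{tr}\nabla^2$, one has [M, §4.1]
$$L^*V=\nabla^2V-(\Delta V)g_0-V\mathrm{Ric}_0,$$
$$\mathbb U(V,e)=V(\operatorname{div}e-d\operatorname{tr}e)-e(\nabla V,\cdot)+(\operatorname{tr}e)\,dV .$$
Throughout this section $f=r$.

### 6.1 The hyperbolic mass

Chruściel and Herzlich [CH, §2] prove that the mass vector exists when the metric is uniformly equivalent to that of $\mathbb H^n$ and
$$\int e^r\big(|e|^2+|\nabla e|^2+|\mathrm{Scal}+n(n-1)|\big)<\infty .$$
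Their flux has integrable divergence. It differs from $\mathbb U(V,e)$ by $O(e^r(|e|^2+|\nabla e|^2))$, which is integrable. So their mass is the limit of $m_\chi$ along both $\chi_R$ and $\chi_R\circ A$.

By Theorem 1, for $n\ge3$ the mass vectors in any two such charts differ by a Lorentz transformation. The conditions for existence thus already imply covariance.

### 6.2 Nonzero charges in higher rank

Let $X=\mathbb H^p\times Y$ with $p\ge2$, where $Y$ is any symmetric space of noncompact type, scaled so that $\mathrm{Ric}_Y=-p\,g_Y$. Let $V$ be a function on $\mathbb H^p$ with $\nabla^2V=Vg_{\mathbb H^p}$, regarded as a function on $X$. Then $\Delta V=pV$, and the formula for $L^*$ shows that $V\in\mathcal N_f$. Theorem 1 applies to the resulting masses.

These masses do not vanish identically. One computes $L(ug_0)=(n-1)(p-\Delta)u$. Let $G$ be the Green function of $p-\Delta$ with pole $o$. It is positive and bounded near infinity. Since $p>1$, Agmon's estimate gives $e^rG\in L^2$ near infinity. A metric equal to $(1+G)g_0$ near infinity is therefore admissible, and $Le=0$ there. By Green's formula its charge is $(n-1)V(o)$.

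### 6.3 Sharpness of Theorem 1

In the three examples below, $(M,g)=(M_0,g_0)=\mathbb H^n$ and $\Psi_1$ is the identity. All charges in the chart $\Psi_1$ vanish.

Write $g_0=dr^2+g_r$. For $e=a\,dr^2+b\,g_r$ and radial $V$, the formula for $\mathbb U$ gives
$$\mathbb U(V,e)(\partial_r)=(n-1)\big[V\big((a-b)\coth r-b'\big)+V'b\big].\tag{20}$$

**Condition (2) cannot be weakened to boundedness.** This example is from [CH]. Let $\Psi_2$ be the radial map $r\mapsto r+u$, with $u=e^{-nr/2}$. Then $e^R\int_{r\ge R}|e_2|^2$ is bounded, and
$$a=2u'+u'^2,\qquad b=2u\coth r+(1+\coth^2r)u^2+O(u^3).$$
For $V=\cosh r$, the terms of (20) that are linear in $u$ cancel. The remaining terms are asymptotic to $(n-1)V(u'^2-4uu')$. The flux through the sphere of radius $r$ is a convergent power series in $e^{-r/2}$, so the charge is well defined. Its value is
$$2^{-n-2}\,n(n-1)(n+8)\operatorname{Vol}(\mathbb S^{n-1})\ne0 .$$

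**The hyperbolic plane must be excluded.** This is the phenomenon found by Brown and Henneaux [BrHe]; here is a direct example. Let $\Gamma\subset\mathbb H^2$ be a smooth closed convex curve, with geodesic curvature $\kappa>0$, bounding a domain $\Omega$. In exterior normal coordinates the metric is
$$d\rho^2+(\cosh\rho+\kappa\sinh\rho)^2ds^2 .$$
Define $c$, $\theta$ and $r$ by $2\pi c=\oint(1+\kappa)\,ds$, $c\,d\theta=(1+\kappa)\,ds$ and $e^r=ce^\rho$. In the chart $(r,\theta)$ the metric is
$$dr^2+\tfrac14(e^r-\lambda e^{-r})^2d\theta^2,\qquad\lambda=c^2\,\frac{\kappa-1}{\kappa+1}.$$
Thus $a=0$ and $b=2(1-\lambda)e^{-2r}+O(e^{-4r})$. The chart is admissible. Its charges are well defined, because the scalar curvature is constant and hence $Le_2=O(e^{-4r})$. By (20) and the Gauss–Bonnet formula,
$$m(\Psi_2,\cosh r)=\int_0^{2\pi}(1-\lambda)\,d\theta=\frac{|\Gamma|^2-4\pi|\Omega|-|\Omega|^2}{2\pi}.$$
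The numerator is the hyperbolic isoperimetric deficit, which is positive unless $\Gamma$ is a circle.

**The condition $\mu_V=0$ cannot be omitted.** Let $n\ge3$, $\Phi=\mathrm{Ric}$ and $V=g_0$. Since $\langle g_0,L\eta\rangle=\operatorname{div}(\operatorname{div}\eta-d\operatorname{tr}\eta)$, we have $V\in\mathcal N_f$. Here $\mu_V=-2(n-1)I$.

Let $\Psi_2$ be the radial map $r\mapsto r+u$, with $u=\sinh^{1-n}r$. This chart is admissible. The charge integrand is the right side of (20) with $V=1$, namely $-2(n-1)u+O(u^2)$. As in the first example, the charge is well defined, and
$$m(\Psi_2,g_0)=-2(n-1)\operatorname{Vol}(\mathbb S^{n-1})\ne0 .$$
This is the value predicted by Theorem 2.
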